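# Nonconvex differential inclusions driven by a fractional Brownian motion: existence of adapted solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the inclusion $dz_t\in F(z_t)\,dx_t$, where $x_t=(t,B_t)$ and $B$ is a fractional Brownian motion with Hurst index $H>1/2$. We prove that it has a solution adapted to $B$ as soon as $F$ is compact-valued and Lipschitz for the Hausdorff distance. No convexity, boundedness or ellipticity is assumed. The integral is a pathwise Riemann–Stieltjes integral, which falls under Young's theorem when $H>(\sqrt5-1)/2$. We also obtain a relaxation theorem, and we show that "Lipschitz" cannot be replaced by "$\gamma$-Hölder" for any $\gamma<1$. The proof combines a randomized Filippov iteration with a forward-backward decomposition of $B$.

## 0 Introduction and notations

### 0.1 Introduction

By Filippov's theorem [Fil67], the differential inclusion
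$$dz_t\in F(z_t)\,dt,\qquad z_0=\xi,\tag{DI}$$
has a solution when $F$ is compact-valued and Lipschitz, whether or not its values are convex. Such a map may have no continuous selection, so the theorem does not reduce to one on differential equations; see [AC84]. Its proof carries over to inclusions driven by a Brownian motion, where it produces adapted solutions [DF94]. Adaptedness is essential in stochastic control, since the velocity chosen at time $t$ must not depend on the future of the noise.

We address the same question for
$$dz_t\in F(z_t)\,dx_t,\qquad z_0=\xi,\tag{YDI}$$
where $x_t=(t,B_t)$ and $B$ is a fractional Brownian motion with Hurst index $H>1/2$. Earlier work follows two lines.

*The pathwise approach.* Bailleul, Brault and Coutin [BBC20] solve (YDI) for each $\alpha$-Hölder path $x$, with $\alpha>1/2$, when $F$ is bounded and $\gamma$-Hölder with $\gamma>1/\alpha-1$. Benichou [Ben26], with stochastic control in view, removes the boundedness and selects a solution that is measurable in $(\xi,x)$. This solution is a cluster point of Euler approximations, chosen with knowledge of the whole path $x$, so it need not be adapted. Set-valued Young integrals [MiM20, CMR22] give another pathwise theory, based on regular selections.

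*The probabilistic approach.* When $F$ is single-valued, adaptedness is deduced from uniqueness. Young's theory gives uniqueness for coefficients of class $C^\gamma$ with $\gamma>1/H$ [Lyo94], which is more than Lipschitz. Matsuda and Mayorcas [MaM23] reach $\gamma>1/(2H)$ under an ellipticity assumption. This route is closed for inclusions, which usually have many solutions.

We prove the following.

- Under Filippov's hypothesis alone, (YDI) has an adapted solution for every $H>1/2$. It is a Borel and non-anticipating function of $(\xi,x)$.
- Trajectories generated by regular selections of the convex hull of $F$ are limits of adapted solutions of (YDI). This is a version of the Filippov–Ważewski relaxation theorem.
- For every $\gamma<1$ there is a $\gamma$-Hölder $F$ with no adapted solution. Thus the measurable solution of [Ben26] cannot be made adapted under the hypotheses of that paper.

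The main obstacle is that no analogue of Itô's isometry holds for the pathwise integral. If $g$ is adapted and $|g|\le1$, then $\int g\,dB$ can be arbitrarily large, because $g$ can follow the trend of $B$. We show that the integral is under control when $g$ can also be recovered from the *future* of $B$ and a limited amount of terminal information. We then design an iteration with this property.

Several ingredients come from elsewhere. The decomposition of $B$ is modelled on that of Lyons and Zheng [LZ88]. Time reversal is combined with entropy in [Föl85], and applied to irregular equations in [Dav07]. We also use the logarithmic distance of [CDL08], the dithering of [Sch64], and a variant of the Steiner parametrization [AF90, Ch. 9]. The counterexample uses Tsirelson's mechanism [Tsi75]; see [HR26] for counterexamples with additive noise.

The paper is organized as follows.

- Section I states the results.
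- Section II proves the forward-backward estimate.
- Section III proves the existence theorem, and Section IV the two other theorems.

### 0.2 Notations

*General notations.* We write $E=\mathbf R^{e\times d}$, with its Euclidean norm, and $\langle z\rangle=(1+|z|^2)^{1/2}$. The closed ball with center $a$ and radius $r$ is $\mathsf B(a,r)$. The length of an interval $I$ is $|I|$. For a path $y$, we set $y_{s,t}=y_t-y_s$. Its oscillation on $I$, its $\alpha$-Hölder seminorm and its $p$-variation seminorm are $\operatorname{osc}(y,I)$, $\|y\|_\alpha$ and $V_p(y)$.

*The driving signal.* We fix $H\in(1/2,1)$. The process $B$ has $d-1$ independent components, and $x_t=(t,B_t)\in\mathbf R^d$. We work on $[0,1]$, which is no restriction by self-similarity. We regard $x$ as a random element of the set of paths that are $\alpha$-Hölder for every $\alpha<H$. Path spaces carry their cylindrical $\sigma$-algebras.

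*Set-valued maps.* The set $\mathcal K(E)$ of nonempty compact subsets of $E$ carries the Hausdorff distance $d_{\mathcal H}$. The convex hull of $K$ is $\operatorname{conv}K$.

## I Main results

### I.1 Existence of adapted solutions

**Definition I.1.** Let $F:\mathbf R^e\to\mathcal K(E)$. For a given path $x$, a *solution* to (YDI) is a pair $(z,v)$ such that $z$ has bounded $q$-variation for every $q>1/H$, the velocity $v$ is càdlàg, and
$$v_t\in F(z_t),\qquad z_t=\xi+\int_0^tv_s\,dx_s\qquad\text{for all }t\in[0,1].$$
The integral is the limit of the Riemann sums along all tagged subdivisions whose step tends to $0$. We speak of a *Young solution* if moreover $V_p(v)<\infty$ for some $p$ with $1/p+H>1$.

A *strong solution* is a pair of processes that is almost surely a solution, and such that each $(z_t,v_t)$ is a Borel function of $x|_{[0,t]}$.

Young solutions are solutions in the sense of [BBC20, Ben26]. Our main result is the following.

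**Theorem I.2 (strong existence).** *Let $F:\mathbf R^e\to\mathcal K(E)$ be Lipschitz, and let $p>H/(2H-1)$. There is a map $(\xi,x)\mapsto(z,v)$ such that:*

1. *for every $t$, the pair $(z_t,v_t)$ is a Borel function of $(\xi,x|_{[0,t]})$;*
2. *for every $\xi$, almost surely, $(z,v)$ is a solution to (YDI) on $[0,1]$ and $V_p(v)<\infty$.*

*In particular, (YDI) has a strong solution for every $H>1/2$. It has a strong Young solution when $H>(\sqrt5-1)/2$.*

The last assertion holds because $(2H-1)/H+H>1$ exactly when $H^2+H>1$.

**Remark I.3.** For $1/2<H\le(\sqrt5-1)/2$, we prove the convergence of the Riemann sums directly. We do not know whether the velocity can then be chosen in Young's range.

Inclusions without drift are covered by taking matrices whose first column vanishes. A map $F(t,z)$ that is Lipschitz in both variables is covered by adding $t$ to the state.

### I.2 Relaxation

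**Theorem I.4 (relaxation).** *Let $F$ and $p$ be as in Theorem I.2. Let $f$ be a Lipschitz selection of $\operatorname{conv}F$, and let $\mathcal Y(x)$ be the set of Young solutions of $dy=f(y)\,dx$, $y_0=\xi$. For every $\varepsilon>0$, there is a strong solution $(z,v)$ to (YDI), with $V_p(v)<\infty$, such that*
$$\mathbb P\Big(\inf_{y\in\mathcal Y(x)}\|z-y\|_\infty>\varepsilon\Big)\le\varepsilon .$$

If $f$ is of class $C^2$, then $\mathcal Y(x)$ is a single path $y$. The infimum of a bounded continuous cost over the strong solutions of (YDI) is then at most the expected cost of $y$.

Theorem I.4 is false for Itô inclusions. With $F=\{-1,1\}$, every solution is a Brownian motion, while $0\in\operatorname{conv}F$.

### I.3 Sharpness of the Lipschitz condition

**Theorem I.5.** *Let $e=3$ and $d=2$. For every $H>1/2$ and $\gamma<1$, there is a bounded, single-valued, $\gamma$-Hölder map $F$ such that (YDI) has no strong solution started at $0$.*

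Theorem I.2 is proved in Section III, and Theorems I.4 and I.5 in Section IV.

## II A forward-backward estimate

Fix $\alpha\in(1/2,H)$. We realize $B$ as a functional of a white noise $W$ on $\mathbf R$, and we let $\zeta$ be a random variable independent of $W$.

An $\mathbf R^{d-1}$-valued process $g$ on an interval $I\subset[0,1]$ is *regular* if its paths are $\alpha$-Hölder on each open interval of some deterministic subdivision. A regular process is:

- *forward* if, for $u$ outside the subdivision, $g_u$ is a measurable function of $\zeta$ and $x|_{[0,u]}$;
- *backward* if, for such $u$, $g_u$ is a measurable function of $\zeta$ and the increments of $x$ on $[u,1]$.

**Lemma II.1.** *There are two fractional Brownian motions $B^+$ and $B^-$, functionals of $W$, with*
$$B^++B^-=2\sin(\pi H)\,B$$
*and the following property. If $g$ is forward and $|g|\le1$, then*
$$\mathbb P\Big(\Big|\int_Ig\,dB^+\Big|>\lambda|I|^H\Big)\le2\exp(-\lambda^2/2)\qquad\text{for all }\lambda>0.$$
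*If $g$ is backward and $|g|\le1$, the same bound holds with $B^-$ in place of $B^+$.*

**Proof.** Put $\theta=H-1/2$. Let $I_\pm$ be the convolution with the nonnegative kernel $c\,(\pm u)_+^{\theta-1}$. Choose $c$ so that $\|I_\pm\mathbf 1_{[s,t]}\|_{L^2}=(t-s)^H$. The function $I_+\mathbf 1_{[s,t]}$ is supported in $[s,\infty)$, and $I_-\mathbf 1_{[s,t]}$ is supported in $(-\infty,t]$.

The Fourier multiplier of $I_\pm$ is $c\,\Gamma(\theta)|\omega|^{-\theta}\exp(\mp i\pi\theta\operatorname{sgn}(\omega)/2)$; see [SKM93]. Hence $I_-=UI_+$, where $U$ is the orthogonal operator on $L^2(\mathbf R)$ with multiplier $\exp(i\pi\theta\operatorname{sgn}\omega)$. Note that $U+U^{-1}=2\sin(\pi H)\,\mathrm{Id}$, and that $W'=W\circ U$ is again a white noise.

The Mandelbrot–Van Ness representation [MV68] reads
$$B_{s,t}=W(I_-\mathbf 1_{[s,t]})=W'(I_+\mathbf 1_{[s,t]}).$$
Exchange the two kernels and define
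$$B^+_{s,t}=W(I_+\mathbf 1_{[s,t]}),\qquad B^-_{s,t}=W'(I_-\mathbf 1_{[s,t]}).$$
These are fractional Brownian motions. Their sum is $W((U^{-1}+U)I_-\mathbf 1_{[s,t]})=2\sin(\pi H)B_{s,t}$.

Let $g$ be forward, and let $[s_i,t_i]$ be finitely many non-overlapping subintervals of $I$ that avoid its subdivision. Each $g_{s_i}$ is measurable with respect to $\zeta$ and the restriction of $W$ to $(-\infty,s_i]$. Therefore
$$\sum_ig_{s_i}\cdot B^+_{s_i,t_i}=\int_{\mathbf R}G(u)\cdot W(du),\qquad G=\sum_ig_{s_i}\,I_+\mathbf 1_{[s_i,t_i]},$$
is an Itô integral. Since $|G|\le I_+\mathbf 1_I$, its quadratic variation is at most $|I|^{2H}$. The exponential martingale inequality gives the stated bound for such sums. The Young integral is an almost sure limit of such sums, so Fatou's lemma gives the bound for it.

For backward $g$, use the tags $t_i$ and the white noise $W'$, read from right to left. ∎

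We next allow a backward process to depend on terminal data. The price is the square root of the information these data carry.

**Lemma II.2.** *Let $Y$ be a random vector whose conditional law given $(W,\zeta)$ has a density $\Theta$ with respect to a deterministic probability measure $\nu$. Put $\mathcal I=\max(0,\log\Theta(Y))$. Let $(g^\eta)_\eta$ be a jointly measurable family of backward processes with $|g^\eta|\le1$. For $\lambda>0$, with probability at least $1-2\exp(-\lambda)$,*
$$\Big|\int_Ig^Y\,dB^-\Big|\le2|I|^H\sqrt{\lambda+1+\mathcal I}.$$

**Proof.** Write $M^\eta=|I|^{-H}\int_Ig^\eta\,dB^-$. For an integer $j\ge0$, put $u_j=2\sqrt{\lambda+1+j}$. By Lemma II.1,
$$\mathbb P(\mathcal I\le j+1,\ |M^Y|>u_j)\le\exp(j+1)\int\mathbb P(|M^\eta|>u_j)\,\nu(d\eta)\le2\exp(-\lambda-j-1).$$
Sum over $j$, and take $j=\lfloor\mathcal I\rfloor$. ∎

## III Proof of the existence result

We build a sequence of smooth Young equations. At level $k$ we observe the previous solution with precision $r_k$, and we choose a velocity close to the previous one. The choice is random, with mean close to the previous velocity. This makes the change in the solution much smaller than the change in the velocity.

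The observation grid is also shifted at random. Most observations can then be recovered from the future, which allows us to apply Section II. All this auxiliary randomness is frozen at the end of the proof.

### III.1 Approximate solutions

**Lemma III.1 (localized Steiner point).** *For $K\in\mathcal K(E)$ and $a\in E$, one can choose a point $S(K,a)$ in the convex hull of $K\cap\mathsf B(a,3\operatorname{dist}(a,K))$ in such a way that*
$$|S(K,a)-S(K',a)|\le3ed\;d_{\mathcal H}(K,K').$$
*In particular, $S(K,a)=a$ when $a\in K$.*

**Proof.** The function $\psi_K(\ell)=\max_{v\in K}(\ell\cdot v-2|v-a|)$ is convex and Lipschitz. Where it is differentiable, its gradient is the maximizer $v$. Let $|\ell|\le1$, and let $v_0$ be a point of $K$ nearest to $a$. Then
$$-|v-a|\ge\ell\cdot(v-a)-2|v-a|\ge\ell\cdot(v_0-a)-2|v_0-a|\ge-3|v_0-a|.$$
Define $S(K,a)$ as the mean of $\nabla\psi_K$ on the unit ball. It lies in the required convex hull. By the divergence theorem, it equals $ed$ times the mean of $\psi_K(\ell)\ell$ on the unit sphere. On that sphere, $|\psi_K-\psi_{K'}|\le3d_{\mathcal H}(K,K')$. ∎

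*Parameters.* Since $p>H/(2H-1)$, we can fix $\alpha\in(1/2,H)$ and $\beta$ such that
$$\beta(2\alpha-1)>1,\qquad1+\beta(1-\alpha)<p.\tag1$$
Put $\kappa=H-\alpha$. Fix a Lipschitz selection $f$ of $\operatorname{conv}F$, for instance $f=S(F(\cdot),0)$. The letter $C$ denotes constants that depend only on $e,d,H,\alpha,\beta,F,f$ and $\xi$.

The scheme starts at a large level $k_0$. We set
$$r_k=2^{-k^2},\qquad R_k=2^{k^{7/4}},\qquad h_k=2^{-\lceil\beta k^2\rceil},\qquad\rho_k=R_k^2h_k^\alpha,$$
except that $h_{k_0}=1$. By (1), we may assume that
$$k^2R_k^2h_k^{2\alpha-1}\le r_k,\quad\text{hence}\quad\rho_k\le r_k,\qquad\text{for }k>k_0.\tag2$$
Every requirement that $k_0$ be large will be independent of $\xi$.

The *steps* of level $k$ are the intervals $[ih_k,(i+1)h_k)$, the last one being closed. They form a set $D_k$. The *periods* of level $k$ are the dyadic intervals of length $r_k$, with the same convention.

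*Vector fields.* An *anchor* is an element of $E$, or the extra symbol $*$. For $a\in E$, put
$$S_a(z)=S(F(z),a),\qquad F(z,a)=F(z)\cap\mathsf B(a,3\operatorname{dist}(a,F(z))).$$
Put also $S_*=f$ and $F(z,*)=F(z)$. In both cases, $S_a(z)\in\operatorname{conv}F(z,a)$.

Let $\sigma_{k,a}$ be the convolution of $S_a$ with a smooth probability density supported in $\mathsf B(0,r_k)$. Uniformly in $k$ and $a$, the maps $S_a$ and $\sigma_{k,a}$ are $C$-Lipschitz and bounded by $C\langle z\rangle$, and $|\sigma_{k,a}-S_a|\le Cr_k$.

By Carathéodory's theorem and a rounding of the weights, we can choose points $\pi_k(c,a,l)\in F(c,a)$, for $1\le l\le1/r_k$, whose mean $\bar\pi_k(c,a)$ over $l$ satisfies
$$|\bar\pi_k(c,a)-S_a(c)|\le C\langle c\rangle r_k.\tag3$$

*Auxiliary randomness.* We take the following random variables, independent of each other and of $W$:

- *shifts* $\zeta_k$, uniform in $[0,1]^e$;
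- *tickets* $\ell_{k,I}$, uniform in $\{1,\dots,1/r_k\}$, one for each period $I$ of level $k$;
- initial points $z^k_0$ and $y^k_0$, uniform in $\mathsf B(\xi,r_k)$.

Let $P_k$ be the projection onto $\mathsf B(0,R_k)$. Define, coordinate by coordinate,
$$[z]_k=r_k\lfloor P_kz/r_k+\zeta_k\rfloor.$$
This point is within $Cr_k$ of $P_kz$. It belongs to a deterministic set $\mathcal C_k$ with at most $2^{Ck^2}$ elements.

*The scheme.* Set $a^{k_0}=*$ and solve $dz^{k_0}=\sigma_{k_0,*}(z^{k_0})\,dx$. Let $k>k_0$. On a step $[s,s+h_k)$ contained in a period $I$, set
$$c^k_t=[z^{k-1}_s]_k,\qquad a^k_t=\pi_k(c^k_t,a^{k-1}_t,\ell_{k,I}),\qquad dz^k=\sigma_{k,a^k_t}(z^k)\,dx,\qquad dy^k=a^k\,dx.\tag4$$
The paths $c^k$ and $a^k$ are constant on each step of level $k$, and $a^k_t\in F(c^k_t)$. They take their values in finite deterministic sets, so the choice of $\pi_k$ raises no measurability question. By Appendix A, all the paths in (4) are well defined and non-anticipating. We write $\sigma^k$ for the time-dependent field $\sigma_{k,a^k_t}$.

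*Ambiguous steps.* A step $J\in D_k$ with right end $t$, where $k>k_0$, is *ambiguous* if some coordinate of $P_kz^{k-1}_t/r_k+\zeta_k$ is within $\rho_k/r_k$ of an integer. These steps form a set $\mathcal A_k$.

We have $|P_kz-P_kz'|\le4R_k|z-z'|/\langle z\rangle$. If $\|x\|_\alpha\le k$, estimate (A.1) therefore gives
$$\operatorname{osc}(P_kz^{k-1},\bar J)\le CkR_kh_k^\alpha\le\rho_k,$$
provided $k_0$ is large. Hence
$$\text{if }\|x\|_\alpha\le k\text{ and }J\in D_k\setminus\mathcal A_k,\quad\text{then }c^k=[z^{k-1}_t]_k\text{ on }J.\tag5$$
In that case $c^k$ does not jump at $t$.

### III.2 Estimates on integrals

For $n>k_0$, the *observables* of level $n$ are the rows of the following processes:

- (a) $\operatorname{div}\sigma^k(z^k)$ and $\langle z^k\rangle^{-2}(z^k)^\top\sigma^k(z^k)$, for $k_0\le k\le n$, the divergence being taken column by column;
- (b) $\sigma^{n-1}(z^{n-1})$ and $\bar\pi_n(c^n,a^{n-1})-\sigma^{n-1}(z^{n-1})$;
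- (c) $g^l=\pi_n(c^n,a^{n-1},l)-\bar\pi_n(c^n,a^{n-1})$, for $1\le l\le1/r_n$;
- (d) $\dfrac{(z^n-y^n)^\top(\sigma^n(z^n)-a^n)}{\varepsilon^2+|z^n-y^n|^2}$, for $\varepsilon=2^i$ with $|i|\le n^2$.

There are at most $2^{Cn^2}$ observables, and those in (a) are bounded by $C$. At time $t$, each observable is a deterministic function of $(c^k_t,a^k_t)_{k_0<k\le n}$ and of
$$Z_t=(z^{k_0}_t,\dots,z^n_t,y^n_t).$$
This function is locally Lipschitz in $Z_t$.

For dyadic $\tau\in[h_n,1]$, let $N_n(\tau)$ be the number of dyadic intervals of length $\tau$ that contain a step of $\mathcal A_n$. For a period $I$ of level $n$, let $X_I(l)=\int_Ig^l\,dx$. Sums written $\sum_{|I|=\tau}$ run over the dyadic intervals of length $\tau$.

**Proposition III.2.** *There are events $\Gamma_n$, for $n>k_0$, with $\mathbb P(\Gamma_n^c)\le Cn^{-2}$ and the following property. Let $m\ge k_0$. On $\bigcap_{k>m}\Gamma_k$, for every $n>m$:*

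(i) $\|x\|_\alpha\le n$.

(ii) *We have $\#\mathcal A_n\le n^2\rho_n/(r_nh_n)\le h_n^{-\alpha}$. For all dyadic $\tau\in[h_n,1]$,*
$$N_n(\tau)\le n^4r_n^{-1}\sum_{|I|=\tau}\big(\rho_n+\operatorname{osc}(z^{n-1},\bar I)\big).$$

(iii) *The partial sums of $\sum_IX_I(\ell_{n,I})$, over the periods in their natural order, are bounded by $n\big(\sum_I\max_l|X_I(l)|^2\big)^{1/2}$.*

(iv) *Let $g$ be an observable of level $n$ with $\|g\|_\infty\le1/r_n$, and let $I$ be an interval with ends in $h_n\mathbf Z$. Then*
$$\Big|\int_Ig\,dx\Big|\le Ch_m^{-2}n^{3/2}(\|g\|_\infty+r_n)\,\mu(I),\qquad\text{where}\quad\mu(I)=|I|^H+\sum_{m<j\le n}\sum_{J\in\mathcal A_j}|I\cap J|^H.$$

**Proof.** We define $\Gamma_n$ by (i), (ii), (iii), and the bounds (6) and (7) below.

*Step 1: the first three properties.* Property (i) fails with probability at most $Cn^{-2}$, because $\|x\|_\alpha$ is square integrable.

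The shift $\zeta_n$ is independent of $z^{n-1}$. Given $z^{n-1}$, a step is thus ambiguous with probability at most $C\rho_n/r_n$. Likewise, an interval $I$ contains an ambiguous step with probability at most $C(\rho_n+\operatorname{osc}(z^{n-1},\bar I))/r_n$. There are at most $Cn^2$ values of $\tau$. Markov's inequality and (2) give (ii) outside an event of probability $Cn^{-2}$.

The variables $X_I(l)$ do not depend on the tickets of level $n$, and $\sum_lX_I(l)=0$. Condition on everything except these tickets. Doob's $L^2$ inequality then gives (iii) outside an event of probability $Cn^{-2}$.

*Step 2: the forward bound.* Let $\mathcal O$ be the family of processes obtained by projecting $2^{-i}g$ onto the unit ball, where $g$ is an observable and $|i|\le n^2$. It has at most $2^{Cn^2}$ elements. In integrals against $B^\pm$, we drop the first coordinate of the integrand.

The elements of $\mathcal O$ are forward, with all the auxiliary variables in the role of $\zeta$. By Lemma II.1 and a union bound, outside an event of probability $Cn^{-2}$,
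$$\Big|\int_Ig\,dB^+\Big|\le Cn|I|^H\tag6$$
for all $g\in\mathcal O$ and all $I$ with ends in $h_n\mathbf Z$.

*Step 3: the terminal data.* From now on, $\zeta$ denotes the shifts and the tickets only. Put $Y=Z_1$.

Given $(W,\zeta)$, the map $Z_0\mapsto Y$ is a triangular Borel bijection. Indeed, once the initial points of the lower levels are fixed, $z^k_0\mapsto z^k_1$ is a diffeomorphism with Jacobian $\exp\int_0^1\operatorname{div}\sigma^k(z^k)\,dx$. The last component $y^n_0\mapsto y^n_1$ is a translation.

Let $\nu$ be the product of copies of the probability measure proportional to $\langle z\rangle^{-e-1}dz$. Change variables one level at a time. This shows that $Y$ has a conditional density with respect to $\nu$, and that the variable $\mathcal I$ of Lemma II.2 satisfies
$$\mathcal I\le Cn^3+\sum_{k=k_0}^n\Big(\Big|\int_0^1\operatorname{div}\sigma^k(z^k)\,dx\Big|+C\log\langle z^k_1\rangle\Big)+C\log\langle y^n_1\rangle.$$
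The term $Cn^3$ accounts for the densities of the initial points.

Under (i), we have $|y^n_1|\le C+CnR_n/h_n$, so the last term is at most $Cn^2$. By the chain rule, $\log\langle z_1^k\rangle-\log\langle z_0^k\rangle$ is the integral of the second observable in (a). Under (i), therefore,
$$\mathcal I\le Cn^3+C\sum_{g\text{ in (a)}}\Big|\int_0^1g\,dx\Big|,\tag{$\star$}$$
and this sum has at most $2n$ terms.

*Step 4: reconstruction from the future.* For $k_0\le j\le n$, let $\chi_j(u)=1$ if $u$ lies in no ambiguous step of the levels $j+1,\dots,n$, and $\chi_j(u)=0$ otherwise.

Fix $g\in\mathcal O$, a level $j$, a step $J\in D_j$, a tuple $\mathbf c\in\prod_{k_0<k\le j}\mathcal C_k$, and a candidate terminal value $\eta$. Let $u\in J\setminus h_n\mathbf Z$. We construct paths on $[u,1]$, successively for $k=k_0,\dots,n$, by solving the equations of the scheme backward from $Z_1=\eta$. We follow the rules (4), except on the step of level $k$ that contains $u$. On that step, whose right end we call $t$, we set
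$$c^k=\mathbf c_k\quad\text{if }k\le j,\qquad\qquad c^k=[z^{k-1}_t]_k\quad\text{if }k>j.$$
All the other steps that meet $[u,1]$ begin after $u$. The construction therefore uses only $\eta$, $\mathbf c$, $\zeta$ and the increments of $x$ on $[u,1]$.

Let $g^{\eta,\mathbf c}_u$ be the value of $g\chi_j$ at $u$, computed from these paths. When $u$ moves inside a step of level $n$, the constructed paths are restrictions of one another. Hence $g^{\eta,\mathbf c}$ is a backward process on $J$, bounded by $1$.

Apply Lemma II.2 with $\lambda$ a large multiple of $n^3$. There are at most $2^{Cn^3}$ choices of $g$, $j$, $J$, $\mathbf c$ and of an interval $I\subset\bar J$ with ends in $h_n\mathbf Z$. Outside an event of probability $Cn^{-2}$, all of them satisfy
$$\Big|\int_Ig^{Y,\mathbf c}\,dB^-\Big|\le C|I|^H\sqrt{n^3+\mathcal I}.\tag7$$

Now work on $\bigcap_{k>m}\Gamma_k$. Let $j\ge m$, and let $\mathbf c$ list the true values of $c^k$ on $J$, for $k\le j$. We claim that
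$$g^{Y,\mathbf c}_u=g_u\chi_j(u)\qquad\text{for }u\in J\setminus h_n\mathbf Z.$$
By backward uniqueness, the constructed paths agree with the true ones up to level $j$. Suppose that they agree up to level $k-1\ge j$. The step of level $k$ containing $u$ is then ambiguous for both or for neither. If it is ambiguous, both sides of the claim vanish. If it is not, (5) shows that the paths also agree at level $k$. The claim follows by induction.

*Step 5: conclusion.* Sort the times according to the last level at which they lie in an ambiguous step. This gives
$$1=\sum_{J\in D_m}\mathbf 1_J\chi_m+\sum_{m<j\le n}\sum_{J\in\mathcal A_j}\mathbf 1_J\chi_j.$$
Insert this identity in $\int_Ig\,dB^-$ and apply (7) to each term. Add (6), and the trivial bound $|I|$ for the time coordinate. For $g\in\mathcal O$ we obtain
$$\Big|\int_Ig\,dx\Big|\le Ch_m^{-1}\sqrt{n^3+\mathcal I}\;\mu(I).$$
Choose $i$ minimal with $2^i\ge\max(\|g\|_\infty,r_n)$. The same bound then holds for each observable $g$ as in (iv), with the extra factor $\|g\|_\infty+r_n$.

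By (ii), $\mu([0,1])\le1+\sum_{j>m}h_j^\kappa\le C$. Apply the last bound to the observables (a) and use $(\star)$:
$$\mathcal I\le Cn^3+Cnh_m^{-1}\sqrt{n^3+\mathcal I}.$$
Since $\mathcal I$ is finite, it follows that $\sqrt{n^3+\mathcal I}\le Ch_m^{-1}n^{3/2}$. This proves (iv). ∎

We record two bounds on $\mu$. Let $\tau$ be dyadic. A level $j$ with $h_j\ge\tau$ contributes at most $\tau^H$ to each $\mu(I)$ with $|I|=\tau$. By (ii), a level with $h_j<\tau$ contributes at most $h_j^\kappa\le\tau^\kappa$ to the sum of all these $\mu(I)$. Since $\kappa<H-1/2$,
$$\sum_{|I|=\tau}\mu(I)\le2n\tau^{H-1},\qquad\Big(\sum_{|I|=\tau}\mu(I)^2\Big)^{1/2}\le2n\tau^\kappa.\tag8$$

### III.3 Convergence of the scheme

In this subsection and the next one, we fix $m\ge k_0$ and work on $\bigcap_{k>m}\Gamma_k$. We write $A\lesssim A'$ for $A\le R_n^CA'$.

We take $n>m$ and $n\ge n_1$, where $n_1$ is large and depends only on the data and on $h_m$. Then the powers of $n$, the ratios $r_{n-1}/r_n$ and $r_n/r_{n+1}$, and $\exp(Ch_m^{-2}n^{3/2})$ are all $\lesssim1$. Note that $\sum_nR_n^Cr_n^\delta<\infty$ for every $\delta>0$.

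**Proposition III.3.** *For all such $n$, we have $\|z^n-z^{n-1}\|_\infty\lesssim r_n^\kappa$. For all sufficiently large $n$,*
$$\|z^n-z^{n-1}\|_\infty+\|y^n-c^n\|_\infty+\|a^n-a^{n-1}\|_\infty\lesssim r_n.$$

**Proof.** *Step 1: a priori bounds.* Apply (iv) to the second observable in (a). For $k=n-1$ and $k=n$, it gives $\log\langle z^k_t\rangle\le Ch_m^{-2}n^{3/2}$ when $t\in h_n\mathbf Z$. By (A.1), $z^{n-1}$ and $z^n$ then stay in $\mathsf B(0,R_n)$.

Consequently $z^{n-1}$, $z^n$ and $y^n$ oscillate by at most $\rho_n\le r_n$ on each step of level $n$, and
$$\|c^n-z^{n-1}\|_\infty\le Cr_n.\tag9$$
In the next two steps, it is thus enough to estimate these paths at times $t\in h_n\mathbf Z$.

*Step 2: comparison of $y^n$ with $z^{n-1}$.* Put $\Delta_n=\max_l\|g^l\|_\infty$, so that $\Delta_n\le CR_n$. On a period $I$,
$$a^n-\sigma^{n-1}(z^{n-1})=g^{\ell_{n,I}}+\big(\bar\pi_n(c^n,a^{n-1})-\sigma^{n-1}(z^{n-1})\big).$$
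By (3) and (9), the last term is $\lesssim r_n$. By (iv), so is its integral on $[0,t]$.

For the first term, we use (iii) on the complete periods contained in $[0,t]$, and we bound $X_I(l)$ by (iv). We use (iv) directly on the incomplete period. By (8), the integral of this term is $\lesssim(\Delta_n+r_n)r_n^\kappa$.

The initial points differ by at most $2r_{n-1}$. Hence
$$\|y^n-z^{n-1}\|_\infty\lesssim r_n+r_n^\kappa\Delta_n.\tag{10}$$

*Step 3: comparison of $z^n$ with $y^n$.* Let $\varepsilon$ be the least power of $2$ with $\varepsilon\ge r_n+\|y^n-z^{n-1}\|_\infty$. By (10), $r_n\le\varepsilon\le1/r_n$.

Since $a^n\in F(c^n)$, Lemma III.1 gives $S_{a^n}(c^n)=a^n$. Therefore, by (9),
$$|\sigma^n(z^n)-a^n|\le C(r_n+|z^n-c^n|)\le C(\varepsilon+|z^n-y^n|).$$
The observable (d) for this $\varepsilon$ is thus bounded by $C$. By the chain rule, its integral is the increment of $\frac12\log(\varepsilon^2+|z^n-y^n|^2)$. By (iv), this increment is at most $Ch_m^{-2}n^{3/2}$.

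As $|z^n_0-y^n_0|\le2\varepsilon$, we get $\|z^n-y^n\|_\infty\lesssim\varepsilon$. Together with (10), this yields
$$\|z^n-z^{n-1}\|_\infty\lesssim r_n+r_n^\kappa\Delta_n.\tag{11}$$
The first assertion follows, since $\Delta_n\lesssim1$.

*Step 4: iteration.* All the points $\pi_{n+1}(c^{n+1},a^n,l)$ are within $3\operatorname{dist}(a^n,F(c^{n+1}))$ of $a^n$. Since $a^n\in F(c^n)$, this distance is at most $C|c^{n+1}-c^n|$. By (9) and (11),
$$\Delta_{n+1}+\|a^{n+1}-a^n\|_\infty\lesssim r_n+r_n^\kappa\Delta_n.$$
Start from $\Delta_n\lesssim1$ and apply this inequality $\lceil1/\kappa\rceil$ times. We obtain $\Delta_n\lesssim r_n$ for all large $n$. The second assertion follows from the last display and (9)–(11). ∎

### III.4 Estimates on velocity

Let $b$ be a right-continuous step function on $[0,1]$, continuous at $1$. We set
$$\mathcal N_\alpha(b)=\|b\|_\infty\sum_G|G|^\alpha,$$
where $G$ runs over the maximal intervals on which $b$ is constant. The next lemma replaces Young's theorem.

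**Lemma III.4.** *Let $x$ be $\alpha$-Hölder, and let $b^n$ be such step functions, with $\sum_n\mathcal N_\alpha(b^n)<\infty$. Then $v=\sum_nb^n$ converges uniformly, and the Riemann sums of $v$ against $x$ converge. Moreover,*
$$\int_0^tv\,dx=\sum_n\int_0^tb^n\,dx$$
*uniformly in $t$, and this path has bounded $1/\alpha$-variation.*

**Proof.** Uniform convergence holds because $\|b\|_\infty\le\mathcal N_\alpha(b)$. We claim that every Riemann sum of a step function $b$ on $[s,t]$ is bounded by
$$3\|x\|_\alpha\|b\|_\infty\sum_G|G\cap[s,t]|^\alpha.$$
The intervals of the subdivision that lie in the interior of a given $G$ are consecutive. Their contributions telescope, and their sum is at most $\|x\|_\alpha\|b\|_\infty|G\cap[s,t]|^\alpha$.

For any other interval $I$ of the subdivision, we use $|I|^\alpha\le\sum_G|I\cap G|^\alpha$. If such an $I$ overlaps $G$ in a set of positive length, it contains an end of $G$. For each $G$ there are at most two such intervals. This proves the claim.

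The Riemann sums of each $b^n$ converge, since $x$ is continuous. The claim and dominated convergence then give the convergence for $v$, and the formula.

Finally, at most two intervals $G$ meet $[s,t]$ without being contained in it. Hence
$$\Big|\int_s^tv\,dx\Big|\le3\|x\|_\alpha\sum_n\|b^n\|_\infty\Big(2|t-s|^\alpha+\sum_{G\subset[s,t]}|G|^\alpha\Big).$$
The right side is the sum of a multiple of $|t-s|^\alpha$ and a finite superadditive function of $[s,t]$. The $1/\alpha$-variation is therefore finite. ∎

**Proposition III.5.** *Put $b^n=a^n-a^{n-1}$ for $n\ge k_0+2$. Then $\sum_n\big(V_p(b^n)+\mathcal N_\alpha(b^n)\big)<\infty$.*

**Proof.** Let $\mathcal E_k$ consist of $0$, $1$ and the right ends of the steps of $\mathcal A_k$. By (5), the jumps of $b^n$ lie in
$$\mathcal J_n=\big((r_n\mathbf Z\cup h_m\mathbf Z)\cap[0,1]\big)\cup\bigcup_{m<k\le n}\mathcal E_k.$$
By (ii), $\#\mathcal J_n\lesssim r_n^{-1-\beta(1-\alpha)}$ for large $n$. Proposition III.3 gives
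$$V_p(b^n)\le2\|b^n\|_\infty(\#\mathcal J_n)^{1/p}\lesssim r_n^{1-(1+\beta(1-\alpha))/p}.$$
This is summable by (1).

For a finite set $\mathcal J$ containing $0$ and $1$, let $\Sigma(\mathcal J)$ be the sum of $|G|^\alpha$ over its gaps $G$. This quantity increases with $\mathcal J$. It is also subadditive, because a gap of a union is contained in the gap of one of the sets that has the same left end.

Apply (iv) to the observable $\sigma^{n-1}(z^{n-1})$. For a dyadic interval $I$ of length $\tau\ge h_n$, it gives $\operatorname{osc}(z^{n-1},\bar I)\lesssim\mu(I)+h_n^\alpha$. By (ii) and (8),
$$N_n(\tau)\lesssim\min\big(\tau^{-1},\ r_n^{-1}\tau^{\alpha-1}\big).$$
The gaps of $\mathcal E_n$ with length in $[\tau,2\tau)$ have right ends at mutual distance at least $\tau$. There are thus at most $N_n(\tau)+1$ of them. Summing over the $O(n^2)$ dyadic values of $\tau$, we get
$$\Sigma(\mathcal E_n)\lesssim\max_{\tau}\min\big(\tau^{\alpha-1},\ r_n^{-1}\tau^{2\alpha-1}\big)\le r_n^{1-1/\alpha}.$$
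The grid $r_n\mathbf Z$ contributes $r_n^{\alpha-1}\le r_n^{1-1/\alpha}$. The finitely many low levels contribute a constant.

Hence $\Sigma(\mathcal J_n)\lesssim r_n^{1-1/\alpha}$ and $\mathcal N_\alpha(b^n)\lesssim r_n^{2-1/\alpha}$ for large $n$. This is summable because $\alpha>1/2$. ∎

### III.5 Removal of the auxiliary randomness

**Proof of Theorem I.2.** Write each initial point as $\xi$ plus $r_k$ times a uniform point of the unit ball. The auxiliary variables then form a single variable $\omega$, with values in a standard Borel space, whose law does not depend on $\xi$.

Define $z_t=\lim_ny^n_t$ and $v_t=\lim_na^n_t$ when these limits exist, and give them the value $0$ otherwise. They are Borel functions of $(\xi,\omega,x|_{[0,t]})$.

Let $\mathcal S$ be the Borel set of triples $(\xi,\omega,x)$ for which
$$\sum_n\big(V_p(b^n)+\mathcal N_\alpha(b^n)\big)<\infty\qquad\text{and}\qquad\|y^n-c^n\|_\infty\to0.$$
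On $\mathcal S$, the paths $a^n$ converge uniformly to $v$, which is càdlàg and has bounded $p$-variation. By Lemma III.4, $y^n$ converges uniformly to $z=\xi+\int_0^\cdot v\,dx$.

That lemma applies with every exponent $\alpha'\in[\alpha,H)$, since $\mathcal N_{\alpha'}\le\mathcal N_\alpha$. So $z$ has bounded $q$-variation for all $q>1/H$. Finally, $a^n_t\in F(c^n_t)$ and $c^n_t\to z_t$, so $v_t\in F(z_t)$ for every $t$. Thus $(z,v)$ is a solution on $\mathcal S$.

Fix $\xi$. By the Borel–Cantelli lemma, $\bigcap_{k>m}\Gamma_k$ almost surely occurs for some $m$. By Propositions III.3 and III.5, $(\xi,\omega,x)\in\mathcal S$ almost surely. By Fubini's theorem, the Borel set
$$\{(\xi,\omega):(\xi,\omega,x)\in\mathcal S\text{ for almost every }x\}$$
has sections of full measure in $\omega$.

A Borel subset of a product of standard Borel spaces, all of whose sections have positive measure for a fixed probability, contains the graph of a Borel function [Kec95, Cor. 18.7]. Substituting such a function $\omega(\xi)$ into $(z,v)$ proves the theorem. ∎

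## IV Other proofs

### IV.1 Relaxation

**Proof of Theorem I.4.** Run the scheme with the given $f$, and take $m=k_0$. Since $h_{k_0}=1$, the integer $n_1$ does not depend on $k_0$.

Let $k_0\ge n_1$. The event $\bigcap_{k>k_0}\Gamma_k$ has probability at least $1-C/k_0$. On this event, Proposition III.3 gives $z=\lim_nz^n$ and
$$\|z-z^{k_0}\|_\infty\le\sum_{n>k_0}R_n^Cr_n^\kappa.$$
The right side tends to $0$ as $k_0\to\infty$.

The path $z^{k_0}$ starts within $r_{k_0}$ of $\xi$. It solves an equation whose coefficient is $C$-Lipschitz and within $Cr_{k_0}$ of $f$. For fixed $x$, (A.1) shows that these paths are bounded in $\alpha$-Hölder norm, uniformly in $k_0$. By the Young–Loève estimate and interpolation, their uniform cluster points belong to $\mathcal Y(x)$. Their distance to $\mathcal Y(x)$ therefore tends to $0$.

For large $k_0$, the event in the theorem thus has probability less than $\varepsilon$ under the joint law of $(\omega,x)$. By Fubini's theorem, there is a value of $\omega$ for which it has probability at most $\varepsilon$, and for which $(\xi,\omega,x)\in\mathcal S$ for almost every $x$. ∎

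### IV.2 A Hölder coefficient without strong solution

**Proof of Theorem I.5.** A bounded Hölder map is Hölder of every lower order, so we may assume $\gamma>1/H-1$. Every solution is then a Young solution, and the chain rule applies.

*The equation.* Choose Lipschitz functions $\varphi,\psi:[0,1]\to[0,1]$ with $\varphi(t/4)=\varphi(t)/4$ and $\psi(t/4)=\psi(t)/4$. We require that, in $[1/4,1]$, the function $\psi$ be positive exactly on $(1/4,1/2)$, and $\varphi$ exactly on $(1/2,1)$. Put
$$\Phi(t)=(1-\gamma)\int_0^t\varphi,\qquad\varrho=\Phi^{1/(1-\gamma)},\qquad\epsilon(t)=\varrho(t/4).$$
Then $\Phi(t/4)=\Phi(t)/16$ and $\epsilon\le\varrho\le1$. Let $\chi\ge0$ be smooth on $\mathbf C$, supported in the open unit disc, with $\chi(0)>0$.

The state is $(t,w)\in\mathbf R\times\mathbf C$, and the equation is
$$dw=\varphi(t)|w|^{\gamma-1}w\,(dt+i\,dB)+\psi(t)\,\epsilon(t)\,\chi\big(w/\epsilon(t)\big)\,dB,\qquad w_0=0.$$
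Its coefficient is $\gamma$-Hölder on $[0,1]\times\{|w|\le2\}$. We extend it by composing with the projection onto this convex set.

On a time interval where $0<|w|<2$ and the second term vanishes, the chain rule gives
$$|w|^{1-\gamma}-\Phi=\text{constant},\qquad d\arg w=\varphi|w|^{\gamma-1}dB.\tag{12}$$
The second term vanishes when $|w|\ge\varrho$. So (12) prevents $|w|$ from exceeding $\varrho$, and the extension plays no role.

*A strong solution leaves the origin at once.* Suppose that $w$ is a strong solution. On $K_n=[4^{-n},2\cdot4^{-n}]$, for $n\ge1$, we have $\varphi=0$, and $\epsilon$ is equal to the constant $\epsilon_n=\varrho(4^{-n-1})$.

Across $K_n$, the point $w$ therefore follows the flow of the smooth real vector field $\epsilon_n\chi(\cdot/\epsilon_n)$ during the time $\int_{K_n}\psi\,dB$. The orbit of $0$ under this flow is injective. Given the starting point, at most one value of this time leads to $0$.

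Conditionally on $B|_{[0,4^{-n}]}$, the time is a nondegenerate Gaussian variable, while $w_{4^{-n}}$ is known. Hence, almost surely, $w\ne0$ at the end of every $K_n$.

On the following interval $[2\cdot4^{-n},4^{-n+1}]$ we have $\psi=0$. By (12),
$$|w_{4^{-n+1}}|^{1-\gamma}>\Phi(4^{-n+1})-\Phi(4^{-n})=15\,\Phi(4^{-n})\ge\epsilon_{n-1}^{1-\gamma}.$$
So $w$ is constant on $K_{n-1}$, for every $n\ge2$. It follows that $w\ne0$ on $(0,1]$, and that the second term of the equation always vanishes. By (12), $|w|=\varrho$, and almost surely
$$w_1=\frac{\varrho(1)}{\varrho(s)}\,w_s\exp\Big(i\int_s^1\frac{\varphi}{\Phi}\,dB\Big)\qquad\text{for }0<s\le1.\tag{13}$$

*The angle cannot be adapted.* Choose a smooth function $\eta$ with $\eta(0)=0$, whose derivative is supported in $(1/2,1)$ and satisfies $\int_0^1(\varphi/\Phi)\eta'=\pi$. Put $\eta_n(t)=4^{-n}\eta(4^nt)$.

By scaling, $\int_0^1(\varphi/\Phi)\eta_n'=\pi$. The Cameron–Martin norm of $\eta_n$ is $O(4^{-n(1-H)})$. In particular, the law of $B+\eta_n$ is equivalent to that of $B$, so (13) also holds for $B+\eta_n$.

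Take $s=4^{-n}/2$ in (13). Since $\eta_n=0$ on $[0,s]$, the shift does not change $w_s$. Thus
$$w_1(B+\eta_n)=-w_1(B)\qquad\text{almost surely.}$$
On the other hand, $\eta_n\to0$ uniformly, and the law of $B+\eta_n$ converges to that of $B$ in total variation. By Lusin's theorem, $w_1(B+\eta_n)\to w_1(B)$ in probability. This contradicts $|w_1|=\varrho(1)>0$. ∎

## References

[AC84] J.-P. Aubin, A. Cellina. *Differential Inclusions*. Springer, 1984.

[AF90] J.-P. Aubin, H. Frankowska. *Set-Valued Analysis*. Birkhäuser, 1990.

[BBC20] I. Bailleul, A. Brault, L. Coutin. Young and rough differential inclusions. arXiv:1812.06727.

[Ben26] N. Benichou. Unbounded nonconvex Young differential inclusions: existence of a measurable selection of solutions. arXiv:2606.17112.

[CDL08] G. Crippa, C. De Lellis. Estimates and regularity results for the DiPerna–Lions flow. *J. Reine Angew. Math.* 616 (2008).

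[CMR22] L. Coutin, N. Marie, P. Raynaud de Fitte. On a set-valued Young integral with applications to differential inclusions. arXiv:2106.04006.

[Dav07] A. M. Davie. Uniqueness of solutions of stochastic differential equations. *Int. Math. Res. Not.* (2007).

[DF94] G. Da Prato, H. Frankowska. A stochastic Filippov theorem. *Stochastic Anal. Appl.* 12 (1994).

[Fil67] A. F. Filippov. Classical solutions of differential equations with multi-valued right-hand side. *SIAM J. Control* 5 (1967).

[Föl85] H. Föllmer. An entropy approach to the time reversal of diffusion processes. In *Stochastic Differential Systems*, Springer, 1985.

[FV10] P. Friz, N. Victoir. *Multidimensional Stochastic Processes as Rough Paths*. Cambridge University Press, 2010.

[HR26] E. Hess-Childs, K. Rowan. Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.

[Kec95] A. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.

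[Lyo94] T. Lyons. Differential equations driven by rough signals (I). *Math. Res. Lett.* 1 (1994).

[LZ88] T. Lyons, W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* 157–158 (1988).

[MaM23] T. Matsuda, A. Mayorcas. Pathwise uniqueness for multiplicative Young and rough differential equations driven by fractional Brownian motion. arXiv:2312.06473.

[MiM20] M. Michta, J. Motyl. Set-valued functions of bounded generalized variation and set-valued Young integrals. arXiv:2011.04285.

[MV68] B. Mandelbrot, J. Van Ness. Fractional Brownian motions, fractional noises and applications. *SIAM Rev.* 10 (1968).

[Sch64] L. Schuchman. Dither signals and their effect on quantization noise. *IEEE Trans. Commun. Technol.* 12 (1964).

[SKM93] S. Samko, A. Kilbas, O. Marichev. *Fractional Integrals and Derivatives*. Gordon and Breach, 1993.

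[Tsi75] B. Tsirelson. An example of a stochastic differential equation having no strong solution. *Theory Probab. Appl.* 20 (1975).

## Appendix A. Basics on Young equations

We use the following classical facts; see [FV10, Ch. 6, 10, 11]. The path $x$ is $\alpha$-Hölder, with $\alpha>1/2$.

*Young integral.* If $y$ has bounded $p$-variation and $\alpha+1/p>1$, the Riemann sums of $y$ against $x$ converge. The Young–Loève estimate reads
$$\Big|\int_s^ty\,dx-y_sx_{s,t}\Big|\le C\,V_p(y|_{[s,t]})\,\|x\|_\alpha(t-s)^\alpha.$$
The usual chain rule holds for functions of class $C^2$.

*A priori bound.* Let $\sigma$ be $M$-Lipschitz, with $|\sigma(z)|\le M\langle z\rangle$, and let $z$ be a Young solution of $dz=\sigma(z)\,dx$ on $[s,t]$. There are $c,C>0$, depending only on $M$ and $\alpha$, such that $\|x\|_\alpha(t-s)^\alpha\le c$ implies
$$\|z\|_{\alpha,[s,t]}\le C\|x\|_\alpha\min_{[s,t]}\langle z\rangle.\tag{A.1}$$
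Indeed, the Young–Loève estimate bounds the left side by
$$M\|x\|_\alpha\min_{[s,t]}\langle z\rangle+CM\|x\|_\alpha(t-s)^\alpha\|z\|_{\alpha,[s,t]},$$
and the last term can be absorbed.

*Flows.* If $\sigma$ is moreover smooth, the equation has a unique solution through each point, forward and backward in time. The bound (A.1) reduces this statement to the case of bounded vector fields. The solutions form a flow $\phi_{s,t}$ of diffeomorphisms. This flow and its inverse are Borel functions of the point and of the increments of $x$ on $[s,t]$. Liouville's formula holds:
$$\log\det D\phi_{s,t}(z)=\int_s^t\operatorname{div}\sigma(\phi_{s,u}(z))\,dx_u.$$
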